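\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Plan of the paper}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HS}{\mathrm{Homeo}_+(S^1)}
\newcommand{\HZ}{\mathrm{Homeo}_{\Z}(\R)}
\newcommand{\sh}{\mathrm{sh}}

\title{Invariant $\R$-covered foliations and left-orderable cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer, Gordon and Hu expect that when the double branched cover of a prime link has a left-orderable fundamental group, so do all of its cyclic branched covers. We prove this for every Montesinos link. We also prove it for the arborescent links whose double branched cover has a strongly rational foliation, and deduce that all cyclic branched covers of a prime arborescent knot of determinant one other than $T(3,5)$ have left-orderable groups. These results come from a criterion which applies to arbitrary links: an $\R$-covered foliation of the double branched cover that is preserved by the covering involution gives $\HS$-representations of the link group sending the meridians to prescribed rational rotations.
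\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $L$-space conjecture predicts that an irreducible rational homology $3$-sphere has a left-orderable fundamental group exactly when it is not a Heegaard Floer $L$-space \cite{BGW}. Cyclic branched covers of links are one of its main testing grounds, beginning with \cite{GL}. The computations made there and since suggest that left-orderability, once it appears in the sequence $\Sigma_2(L),\Sigma_3(L),\ldots$, never disappears. Boyer, Gordon and Hu single out the first case of this pattern \cite[\S 6.2]{BGH2}.

\begin{conj}\label{conj}
Let $L\subset S^3$ be a prime link. If $\pi_1(\Sigma_2(L))$ is left-orderable, then so is $\pi_1(\Sigma_n(L))$, for every $n\ge 2$ and every orientation of $L$.
\end{conj}

For even $n$ this follows from \cite{BRW}, because $\Sigma_n(L)$ then maps to $\Sigma_2(L)$ with non-zero degree. For odd $n$ no such map is available.

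The conjecture is known for satellite links \cite{BGH1}, for Seifert links \cite{BGH3}, and for links whose complement has a pseudo-Anosov flow with no meridional degeneracy locus \cite{BGH2}. In each case the orders on all the covers are obtained from a structure on the link complement. For other hyperbolic links, most results on odd covers use $SL_2(\R)$-representations, and concern either large $n$ or particular families \cite{Hu,Tu,KT,DR}. Here we begin instead with an order on $\pi_1(\Sigma_2(L))$, and convert it into an order for every other cyclic branched cover.

\begin{notation}
Let $L=K_1\cup\cdots\cup K_m$ be an oriented link in $S^3$, with group $G$ and meridians $\mu_1,\ldots,\mu_m$. An epimorphism $\psi\colon G\to\Z/n$ with $\psi(\mu_i)\neq0$ for all $i$ determines a branched cover $\Sigma_\psi(L)$. These are the \emph{cyclic branched covers} of $L$. They include $\Sigma_n(L)$ for every orientation of $L$. The covering involution of $\Sigma_2(L)$ is denoted by $\tau$.
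\end{notation}

\begin{thm}\label{thm:montesinos}
Let $L$ be a Montesinos link with at least three non-integral rational tangles. The following are equivalent.
\begin{enumerate}
\item $\Sigma_2(L)$ is not an $L$-space.
\item $\pi_1(\Sigma_2(L))$ is left-orderable.
\item Every cyclic branched cover of $L$ has a left-orderable fundamental group.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is known \cite{BRW,LS,BGW}, and the new implication is $(2)\Rightarrow(3)$. Montesinos links with fewer tangles are $2$-bridge links. Those which are non-split have lens spaces as double branched covers, so Conjecture \ref{conj} now holds for all Montesinos links.

Theorem \ref{thm:montesinos} rests on a criterion in which nothing is assumed about the geometry of $L$ or of $\Sigma_2(L)$.

\begin{thm}\label{thm:criterion}
Suppose that $\Sigma_2(L)$ has a co-orientable $\R$-covered foliation whose leaves are permuted by $\tau$.
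\begin{enumerate}
\item Choose integers $n_i\ge2$, not all equal to $2$, and integers $a_i$ coprime to $n_i$. Then there is a representation $\rho\colon G\to\HS$ with non-abelian image such that each $\rho(\mu_i)$ is conjugate to rotation by $2\pi a_i/n_i$.
\item Every cyclic branched cover of $L$ has a left-orderable fundamental group.
\end{enumerate}
\end{thm}

For example, the theorem applies whenever $\tau$ preserves a fibration of $\Sigma_2(L)$ over the circle with aspherical fibres.

Here is the idea. The lifts of $L$ to the universal cover of $\Sigma_2(L)$ lie in leaves, and after a blow-up no two of them lie in the same leaf. Branching infinitely often along them turns the leaf space $\R$ into a tree on which $G$ acts. The branch points of this tree are dense in typical cases, so dividing by the $n_i^{\,th}$ powers of the meridians might be expected to collapse it. We show that the quotient is again a tree. Its branch points all come from $L$, and so can be given cyclic orders freely.

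This last step is the recalibration of \cite{BGH2}, which grew out of the flips of Calegari and Dunfield \cite{CD}. The passage from part (1) of Theorem \ref{thm:criterion} to part (2) is also due to Boyer, Gordon and Hu. Our contribution is a supply of suitable trees that does not depend on a pseudo-Anosov flow, together with the invariant foliations needed to use it.

\subsection*{Applications to arborescent links}
The double branched cover of a prime arborescent link is a union of Seifert manifolds, which cover Montesinos tangles and meet along tori covering Conway spheres (\S\ref{subsec:pieces}). Following \cite{BC}, call a co-oriented foliation \emph{strongly rational} if it is transverse to the fibres of these pieces and meets each of the tori in a fibration by circles.

\begin{thm}\label{thm:arborescent}
Let $L$ be a prime arborescent link such that $\Sigma_2(L)$ has a strongly rational foliation. Then every cyclic branched cover of $L$ has a left-orderable fundamental group.
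\end{thm}

The foliation is not assumed to be invariant. Among graph manifold rational homology spheres with a taut foliation, those with a strongly rational one are generic with respect to the gluing maps \cite[\S1]{BC}. They include all of the integer homology spheres \cite{BB}, which gives the following.

\begin{cor}\label{cor:detone}
Let $K$ be a non-trivial prime arborescent knot of determinant one, other than $T(3,5)$ and its mirror image. Then $\pi_1(\Sigma_n(K))$ is left-orderable for every $n\geq2$.
\end{cor}

The Conway and Kinoshita--Terasaka knots are examples. For even $n$ the corollary follows from \cite{CLW}.

\subsection*{Applications to pretzel knots}
\begin{cor}\label{cor:pretzel}
Let $p,q,r$ be odd integers with $3\le p<q,r$. Then every cyclic branched cover of the pretzel knot $P(-p,q,r)$ has a left-orderable fundamental group.
\end{cor}

These knots are not fibred, and some of them, such as $P(-3,5,7)$, have trivial Alexander polynomial. In contrast, no cyclic branched cover of $P(-3,3,r)$ has a left-orderable group when $r$ is odd \cite{LN}.

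We do not prove Conjecture \ref{conj} in general. Section \ref{sec:lspace} says what is missing.

\begin{organization}
Section \ref{sec:prelim} contains background. In \S\ref{sec:separate} we move the lifts of $L$ into distinct leaves. In \S\ref{sec:trees} we construct the tree and its quotient, and prove Theorem \ref{thm:criterion}. Section \ref{sec:invariant} shows that horizontal foliations can be replaced by invariant ones. The applications are proved in \S\ref{sec:apps}, and \S\ref{sec:lspace} discusses their relation to the $L$-space conjecture.
\end{organization}

\section{Preliminaries}\label{sec:prelim}

\subsection{The orbifold group of a link}
Put $\Gamma=G/\langle\!\langle\mu_1^2,\ldots,\mu_m^2\rangle\!\rangle$. This is the group of lifts of $\mathrm{id}$ and $\tau$ to the universal cover $E$ of $\Sigma_2(L)$. It is generated by involutions. Let $w\colon\Gamma\to\{\pm1\}$ be the homomorphism with kernel $\pi_1(\Sigma_2(L))$. For a subgroup $S\le \Gamma$ we write $S^+=S\cap\ker w$.

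The components of the preimage of $L$ in $E$ are called \emph{axes}. Each is fixed pointwise by one involution. The group $G$ consists of the lifts of elements of $\Gamma$ to the universal cover of the complement of the axes. The conjugates of the $\mu_i$ are the lifts of involutions which make half a turn about an axis in the positive sense.

\subsection{$\R$-covered foliations}
We call a foliation \emph{$\R$-covered} if its lift to the universal cover is homeomorphic to the foliation of $\R^2\times\R$ by the \emph{levels} $\R^2\times\{s\}$. For a smooth foliation it is enough that the lifted leaves be planes and that their leaf space be a line \cite{Pa}.

\begin{definition}
A \emph{model} for $L$ is a proper orientation-preserving action of $\Gamma$ on $\R^2\times\R$ which permutes the levels and has the following properties.
\begin{enumerate}
\item The induced action on $\R$ has orientation character $w$ and no global fixed point.
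\item The subgroup $\Gamma^+$ acts freely. Each involution $x$ preserves one level, at height $s_x$, and acts on it as a topological reflection. Its fixed line is called its \emph{axis}.
\item The group $G$ is identified with the group of lifts of $\Gamma$ to the universal cover of the complement of the axes, in such a way that meridians are half-turns.
\end{enumerate}
The model is \emph{separated} if no level contains two axes.
\end{definition}

The axes in a model are pairwise disjoint because $\Gamma^+$ acts freely. They are locally finite because the action is proper.

\begin{lemma}\label{lem:model}
Under the hypothesis of Theorem \ref{thm:criterion}, the action of $\Gamma$ on $E$ is a model for $L$.
\end{lemma}

\begin{proof}
The group $\Gamma^+$ is the fundamental group of a closed aspherical $3$-manifold, so it does not act freely and properly on a plane. Hence $\Gamma$ fixes no level. Co-orientability says that $\Gamma^+$ preserves the orientation of $\R$. If the other coset did too, every involution would act trivially on $\R$, and so would $\Gamma$. Thus the orientation character is $w$.

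An involution $x$ therefore preserves exactly one level. As $x$ preserves the orientation of $E$, it reverses the orientation of this level. By Ker\'ekj\'art\'o's theorem, an orientation-reversing involution of the plane is conjugate to a reflection.
\end{proof}

\subsection{Trees and circle actions}
A \emph{tree} will mean an $\R$-order tree with no cataclysms (see \cite[\S4]{BGH2}). Thus any two points $x,y$ are joined by a unique arc $[x,y]$, and any three points have a median. A \emph{direction} at $x$ is a germ of arcs starting at $x$. A \emph{branch point} is a point with at least three directions.

Suppose that a tree has a non-empty countable set of branch points, and that each has finitely many directions, which are cyclically ordered. A \emph{corner} is a pair of consecutive directions at a branch point.

\begin{lemma}\label{lem:circle}
The corners have a natural circular order. A group acting on the tree and preserving the cyclic orders acts on $S^1$, preserving orientation, in such a way that the corners embed equivariantly and in order.
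\end{lemma}

\begin{proof}
Take finitely many branch points, a short arc in every direction at each of them, and the finite subtree that these span. The cyclic orders embed this subtree in the plane, and walking around it orders the corners at the chosen points circularly. Enlarging the subtree does not change this order. Now replace each corner by a copy of $\Q$ and complete the resulting circularly ordered set.
\end{proof}

\subsection{Two results from the literature}
The first is \cite[Theorem 5.1]{BGH2}.

\begin{thm}[Boyer--Gordon--Hu]\label{thm:bgh}
Let $L\subset S^3$ be a prime link with irreducible exterior, and let $\psi\colon G\to\Z/n$ be an epimorphism with $n\ge 2$. Suppose that $\rho\colon G\to\HS$ has non-cyclic image and that each $\rho(\mu_i)$ is conjugate to rotation by $2\pi\psi(\mu_i)/n$. Then $\pi_1(\Sigma_\psi(L))$ is left-orderable.
\end{thm}

Write $\sh(\gamma)$ for translation of $\R$ by $\gamma$, and $\HZ$ for the centraliser of $\sh(1)$ in $\mathrm{Homeo}_+(\R)$. For $\gamma_1,\ldots,\gamma_k\in\Q$ and $b\in\Z$, call $(b;\gamma_1,\ldots,\gamma_k)$ \emph{realisable} if $f_1\cdots f_k=\sh(b)$ for some conjugates $f_i$ of $\sh(\gamma_i)$ in $\HZ$.

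\begin{thm}[Eisenbud--Hirsch--Neumann, Jankins--Neumann, Naimi \cite{EHN,JN,Na}]\label{thm:jn}
Let $k\ge3$ and $0<\gamma_i<1$. Then $(b;\gamma_1,\ldots,\gamma_k)$ is realisable if and only if one of the following holds.
\begin{enumerate}
\item $2\le b\le k-2$.
\item $b=1$, and there are coprime integers $0<a<d$ and a permutation $(A_1,\ldots,A_k)$ of $(a,d-a,1,\ldots,1)$ such that $\gamma_i<A_i/d$ for all $i$.
\item $b=k-1$, and the condition in \textup{(2)} holds with $1-\gamma_i$ in place of $\gamma_i$.
\end{enumerate}
\end{thm}

\section{Separating the axes}\label{sec:separate}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:separate}
If $L$ has a model, then it has a separated model.
\end{prop}

Fix a model and an involution $x\in\Gamma$. Let $S$ be the stabiliser of the level containing the axis of $x$, and let $C\le S$ be the centraliser of $x$. Then $C=\langle x\rangle\times C^+$. The group $C^+$ acts freely and properly on the axis, so it is cyclic and torsion-free. In particular, $x$ is the only involution in $C$.

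\subsection{Ordering the axes in a level}

\begin{lemma}\label{lem:class}
Let $S'$ be a finitely generated group with $C\subsetneq S'\le S$. There is a non-zero homomorphism $u\colon S'^+\to\R$ with $u(xgx)=-u(g)$ for all $g$.
\end{lemma}

\begin{proof}
The quotient of the level by $S'^+$ is an orientable aspherical surface $F$ of finite type, on which $x$ acts reversing orientation. We must show that $-1$ is an eigenvalue of $x$ on $H^1(F;\R)$.

If $F$ has positive genus, this holds because $x$ reverses the intersection form of the closed surface obtained by filling in the ends. If $F$ is planar, then $H_1(F;\R)$ is spanned by loops about the ends, subject only to their sum being zero. The involution acts on these loops as minus a permutation. So the $(-1)$-eigenspace has dimension one less than the number of orbits of ends. If this dimension is zero, then $F$ is a plane, or an annulus whose ends are exchanged. In both cases $x$ centralises $S'^+$, contrary to $S'\ne C$.
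\end{proof}

The next proof is the argument of Burns and Hale \cite{BH}, in the relative form of \cite{ADS}, carried out in the presence of an involution.

\begin{lemma}\label{lem:order}
The set $S/C$ has a total order which is preserved by $S^+$ and reversed by $x$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_k\in S^+\setminus C^+$. Given signs $\epsilon_i$, call the elements $g_i^{\epsilon_i}$ and $xg_i^{-\epsilon_i}x$ \emph{letters}. We claim that the signs can be chosen so that $C^+$ contains no product of letters and elements of $C^+$ in which at least one letter occurs.

Use induction on $k$. Apply Lemma \ref{lem:class} to $S'=\langle C,g_1,\ldots,g_k\rangle$. The homomorphism $u$ vanishes on $C^+$, since $x$ centralises $C^+$. Hence $u(g_i)\neq0$ for some $i$. For every such $i$, choose $\epsilon_i$ with $u(g_i^{\epsilon_i})>0$. Then $u(xg_i^{-\epsilon_i}x)>0$ as well. Choose the other signs by induction. A product lying in $C^+$ has $u=0$, so it involves only the letters dealt with by induction. This proves the claim.

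By compactness of $\{\pm1\}^{S^+\setminus C^+}$, signs with this property can be chosen for all elements of $S^+\setminus C^+$ at once. Let $P$ be the set of all the products described above. Then $P$ is a semigroup, and
$$S^+=P\sqcup C^+\sqcup P^{-1},\qquad C^+PC^+=P,\qquad xPx=P^{-1}.$$
For $g,g'\in S^+$, declare that $gC<g'C$ if $g^{-1}g'\in P$. This is a total order preserved by $S^+$. It is reversed by $x$ because $xgC=xgxC$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:separate}}
We blow up the level of $x$, as in \cite[Operation 2.1.1]{Ga}. Order $(S/C)\times\Q$ lexicographically, and let $g\in S$ act by $(c,q)\mapsto(gc,w(g)q)$. Completing this set and adding endpoints gives a closed interval $J$. The group $S$ acts on $J$ with orientation character $w$. The fixed point of $x$ is $(C,0)$, and its stabiliser is $C$.

Replace the points of the orbit $\Gamma s_x$ equivariantly by copies of $J$. This gives an action of $\Gamma$ on a new line $\R'$, with an equivariant collapsing map $\kappa\colon\R'\to\R$. If $g\in \Gamma$ acts in the old model by $(p,s)\mapsto(g_s(p),gs)$, let it act on $\R^2\times\R'$ by
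$$(p,t)\longmapsto(g_{\kappa(t)}(p),gt).$$
The map $\mathrm{id}\times\kappa$ is proper and equivariant. Hence the new action is proper and has properties (1) and (2) of a model.

It remains to check (3). Let $Z$ be the preimage of the old axes. Each component of $Z$ is either a new axis, or a band (old axis)$\,\times J$ containing one new axis parallel to its edges. These components are locally finite. So the inclusion of the complement of $Z$ in the complement of the new axes is a homotopy equivalence. The map from the complement of $Z$ to the complement of the old axes is proper, and its point preimages are points and arcs, so it too is a homotopy equivalence. Both maps are equivariant and respect small loops about the axes. They therefore identify the two groups of lifts, taking half-turns to half-turns.

In the new model the level of $x$ has stabiliser $C$, and so contains only one axis. The same is true for the conjugates of $x$. There is one conjugacy class of involutions for each component of $L$. Treat these classes in turn. A later blow-up does not affect the levels of an earlier class, so the final model is separated. \qed

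\section{Branched leaf spaces and $\HS$-representations}\label{sec:trees}

In this section $E=\R^2\times\R$ is a separated model, and $n_i$, $a_i$ are as in Theorem \ref{thm:criterion}(1).

\subsection{The leaf space of the infinitely branched cover}
Let $\mathcal A$ be the union of the axes lying over components $K_i$ with $n_i\ge3$. Let $\widetilde E$ be the universal cover of $E\setminus\mathcal A$, and let $\Lambda$ be the group of lifts of $\Gamma$ to $\widetilde E$. There is a natural homomorphism $G\to\Lambda$. If $n_i=2$, it sends $\mu_i$ to an involution with fixed points.

The \emph{leaves} of $\widetilde E$ are the components of the preimages of the levels. A level of $E$ either misses $\mathcal A$ or is cut by one axis into two half-planes. These sets are simply connected, so each leaf maps homeomorphically onto a level or onto such a half-plane. In the second case we call it a \emph{half-leaf}.

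Let $U$ be a thin tubular neighbourhood of an axis $A\subset\mathcal A$. A loop about $A$ has infinite order in $\pi_1(E\setminus\mathcal A)$, by linking numbers. So each component of the preimage of $U\setminus A$ is a universal cover of it. We call these components \emph{spirals}.

A spiral meets a sequence $\ldots,\ell_{-1},\ell_0,\ell_1,\ldots$ of distinct half-leaves. They cut it into \emph{sectors}, which lie alternately above and below the level of $A$. The positive half-turn about the spiral sends $\ell_j$ to $\ell_{j+1}$. Every half-leaf belongs to exactly one such sequence.

Let $T$ be the leaf space of $\widetilde E$, with the half-leaves of each sequence identified to a single point. These points are the \emph{vertices} of $T$. For a vertex $v$ lying over $K_i$, write $n_v=n_i$, and write $\mu_v\in\Lambda$ for the positive half-turn. Then $g\mu_vg^{-1}=\mu_{gv}$ and $n_{gv}=n_v$ for all $g\in\Lambda$.

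\begin{lemma}\label{lem:tree}
The space $T$ is a tree. A point which is not a vertex has two directions. At a vertex $v$, the group $\langle\mu_v\rangle\cong\Z$ acts simply transitively on the directions.
\end{lemma}

\begin{proof}
Each leaf is closed and two-sided in the simply connected manifold $\widetilde E$, and so separates it. The leaf space is therefore a simply connected $1$-manifold, possibly not Hausdorff. In such a space two points are joined by a unique geodesic spine. This is a finite sequence of segments, possibly degenerate, in which the end of each segment is non-separated from the beginning of the next \cite{RS}. We determine the non-separated pairs.

Suppose that $\ell\ne\ell'$ are leaves at height $s$ which are both limits of leaves $m_j$ at heights $s_j<s$. (Limits from above are treated in the same way.) Choose points $y\in\ell$ and $y'\in\ell'$, and short vertical segments descending from them. For large $j$, both segments meet $m_j$. The set of heights at which the two segments meet the same leaf is open, and only countably many levels meet $\mathcal A$. So we may assume that each $m_j$ maps homeomorphically onto a whole level.

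Join the images of $y$ and $y'$ by an arc $c\times\{s\}$. Choose it to miss $\mathcal A$ if possible, and otherwise to cross $\mathcal A$ exactly once. Since the axes are locally finite, for large $j$ the rectangle $c\times[s_j,s]$ meets $\mathcal A$ in at most this one point of its top edge. Remove that point and lift the rest of the rectangle to $\widetilde E$, starting at $y$.

The bottom edge lifts into $m_j$. Since $m_j$ maps injectively to $E$, this edge ends on the segment below $y'$. Hence the top edge ends at $y'$. As $\ell\ne\ell'$, the arc does cross $\mathcal A$, and $\ell,\ell'$ are the two half-leaves bounding a sector below height $s$.

Conversely, the two half-leaves bounding a sector are non-separated. Thus $T$ is obtained from the leaf space precisely by identifying non-separated points, and geodesic spines become arcs. It follows that $T$ is a tree, that points other than vertices have two directions, and that the directions at a vertex correspond to the sectors of its spiral.
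\end{proof}

If a path arrives at a vertex $v$ along the direction $\delta$ and leaves along $\mu_v^j\delta$, we say that it makes the \emph{turn} $j$. Turns are preserved by $\Lambda$. An arc is \emph{straight} if all of its turns are $\pm1$. The image of a transversal in $\widetilde E$ is straight. So the proof above also shows that
\begin{equation}\label{eq:straight}
\text{every arc of $T$ is a finite concatenation of straight arcs.}
\end{equation}

\subsection{Dividing by powers of the meridians}
Put $N_v=\langle\mu_v^{n_v}\rangle$, and let $N\trianglelefteq\Lambda$ be the subgroup generated by all of the $N_v$. These groups resemble the rotating families of small cancellation theory \cite{DGO}, but their fixed points need not be discrete. Property \eqref{eq:straight} and the inequality $n_v\geq 3$ take the place of discreteness.

\begin{prop}\label{prop:quotient}
The set $T/N$ is a tree on which $\Lambda/N$ acts. The quotient map $\pi$ embeds straight arcs. It identifies the directions at $\pi(v)$ with the $N_v$-orbits of directions at the vertex $v$, and it is a bijection on directions at every other point.
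\end{prop}

\begin{proof}
We construct a subtree which meets each $N$-orbit exactly once.

\smallskip
\noindent\emph{The subtree.} Choose a point $o\in T$ which is not a vertex. At each vertex $v$, number the directions by $\Z$ so that $0$ points towards $o$ and $\mu_v$ adds $1$. Call the directions
$$-1,\ 0,\ 1,\ \ldots,\ n_v-2$$
\emph{admissible}. There is one in each $N_v$-orbit, and both $1$ and $-1$ are admissible because $n_v\ge3$.

Let $D$ be the set of points $y$ such that $[o,y]$ leaves every vertex in an admissible direction. This is a subtree. By \eqref{eq:straight}, its directions at a vertex $v\in D$ are exactly the admissible ones, and it contains both directions at each of its other points.

\smallskip
\noindent\emph{Steering.} By a \emph{path} we mean a finite concatenation of straight arcs, with backtracking allowed. We steer a path starting at $o$ as follows. Whenever it is about to leave a vertex $v$ in a direction which is not admissible, apply to the remainder of the path the unique element of $N_v$ which makes that direction admissible.

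We check that a straight arc $\sigma$ starting in $D$ needs at most two corrections, after which it lies in $D$. One may be needed at its initial point. After this, $\sigma$ runs towards $o$, possibly for no distance, and then away from $o$. The first part lies in $D$.

Suppose that $\sigma$ stops approaching $o$ at an interior point other than $o$. This point is a vertex $v$, which $\sigma$ reaches along an admissible direction $j\ne 0$ and leaves along $j\pm1\neq0$. Now
$$j\pm1\in\{-2,-1,1,\ldots,n_v-1\},$$
and this set contains no multiple of $n_v$. So after a correction at $v$, the arc still leaves $v$ heading away from $o$. From then on it leaves each vertex along $\pm1$, and no further correction is needed.

Steering is therefore a finite process. It produces a path in $D$ whose turns agree with the original ones modulo the numbers $n_v$, and it moves the endpoint by an element of $N$. It has two further properties.
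\begin{enumerate}
\item[(a)] Applying an element of $N_v$ to the part of a path after a visit to $v$ does not change the steered path. Indeed, if the corrections made before this visit have product $g$, then the two remainders differ by an element of $gN_vg^{-1}=N_{gv}$. The correction at $gv$ removes the difference.
\item[(b)] Inserting a backtrack $\sigma\bar\sigma$ does not change the endpoint of the steered path. Indeed, if $\sigma$ is corrected by $\nu$ at an interior vertex, then by uniqueness $\bar\sigma$ is corrected there by $\nu^{-1}$. So the steered path retraces its steps. What is left is at most a correction at the initial point of $\sigma$, and this has no effect by (a).
\end{enumerate}

\smallskip
\noindent\emph{The quotient.} Every path from $o$ to $y$ is obtained from $[o,y]$ by inserting backtracks. By (b), the endpoint of the steered path is a point $\pi(y)\in D\cap Ny$ which depends only on $y$. For $\nu\in N_v$, apply (a) to the paths $[o,v][v,y]$ and $[o,v][v,\nu y]$. This gives $\pi(\nu y)=\pi(y)$. Thus $\pi$ is constant on $N$-orbits. Since it is the identity on $D$, it identifies $T/N$ with $D$.

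Consider an arc of $T$ none of whose turns is divisible by the relevant $n_v$. Its image under $\pi$ is a steered path with no backtracking, and hence is an arc of $D$. This applies to straight arcs. It also applies to $g[y,z]$, for $y,z\in D$ and $g\in\Lambda$. Therefore the action $g\cdot y=\pi(gy)$ of $\Lambda/N$ on $D$ takes arcs to arcs, and preserves turns modulo the $n_v$. The statement about directions follows from the description of the directions of $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
By Lemma \ref{lem:model} and Proposition \ref{prop:separate}, the link $L$ has a separated model. Let $D=T/N$ be the tree given by Proposition \ref{prop:quotient}.

(1) The branch points of $D$ are the images of the vertices. At a branch point $v$ over $K_i$, the directions are $\mu_v^j\delta$ for $j\in\Z/n_i$. Order them cyclically by placing $\mu_v^j\delta$ at the angle $2\pi ja_i/n_i$. This order does not depend on the choice of $\delta$, and $\Lambda/N$ preserves these orders because $g\mu_vg^{-1}=\mu_{gv}$. Lemma \ref{lem:circle} now gives a representation
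$$\rho\colon G\to\Lambda/N\to\HS .$$
Each $\rho(\mu_i)$ has order dividing $n_i$, and so is conjugate to a rotation.

If $n_i\geq3$, then $\mu_i$ permutes the corners at one branch point as the rotation by $2\pi a_i/n_i$ does. So that is the angle of $\rho(\mu_i)$.

If $n_i=2$, then $\mu_i$ preserves a leaf of $\widetilde E$ and exchanges its two sides. This leaf is not a half-leaf, because the model is separated. Thus $\mu_i$ exchanges the two directions at a point of $D$ which is not a branch point. It therefore moves every corner, and $\rho(\mu_i)$ is conjugate to rotation by $\pi$.

Finally, choose $i$ with $n_i\ge3$. As $\Gamma$ has no global fixed point in $\R$, there are axes over $K_i$ at two different heights. The projections of the axes to $\R^2$ are countably many nowhere dense closed sets, so some vertical line misses them all. A segment of this line lifts to a straight arc containing two vertices over $K_i$. These have distinct images $v,v'\in D$.

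The elements $\mu_v$ and $\mu_{v'}$ are conjugate. If $\rho$ had abelian image, they would act in the same way on corners, and then $\mu_v$ would fix $v'$. But $\mu_v$ moves every direction at $v$, so it fixes no other point. Hence the image of $\rho$ is non-abelian.

\smallskip
(2) The manifold $\Sigma_2(L)$ is covered by $\R^3$, and so is irreducible. Consequently $L$ is non-split and prime, since by the Smith conjecture only the unknot has $S^3$ as its double branched cover.

Let $\psi\colon G\to\Z/n$ define a cyclic branched cover. If $n=2$, then $\pi_1(\Sigma_2(L))$ is left-orderable by \cite[Theorem 1.1]{BRW}, because it acts non-trivially on $\R$ preserving orientation. If $n>2$, write $\psi(\mu_i)/n=a_i/n_i$ in lowest terms. Then every $n_i$ is at least $2$, and some $n_i$ is at least $3$ because $\psi$ is onto. Apply part (1) and Theorem \ref{thm:bgh}. \qed

\section{Invariant horizontal foliations}\label{sec:invariant}

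\subsection{Factoring rotations into reflections}
A \emph{flip} is a decreasing smooth involution $r$ of $\R$ with $r(s+1)=r(s)-1$. Call $(b;\gamma_1,\ldots,\gamma_k)$ \emph{symmetrically realisable} if there are flips $r_0,\ldots,r_k$ such that $r_k=r_0\,\sh(b)$ and each $r_{i-1}r_i$ is conjugate to $\sh(\gamma_i)$ in $\HZ$.

\begin{prop}\label{prop:symmetric}
Every realisable tuple is symmetrically realisable.
\end{prop}

Both properties are unchanged by the following moves:
\begin{itemize}
\item adding an integer $c$ to both $b$ and some $\gamma_i$ (replace $r_j$ by $r_j\,\sh(c)$ for $j\geq i$);
\item inserting or deleting an entry $\gamma_i=0$;
\item changing all of the signs (conjugate by $s\mapsto-s$).
\end{itemize}

The proof uses hyperbolic polygons, in the spirit of the $PSL_2(\R)$-representations in \cite{JN}. Identify $\partial\mathbb H^2$ with $\R/\Z$. A lift to $\R$ of a reflection of $\mathbb H^2$ is a flip, since its square covers the identity and has a fixed point.

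\begin{lemma}\label{lem:polygon}
Suppose that $0<\theta_i<1$ and $\theta_1+\cdots+\theta_k<B\le k-2$, where $B\in\Z$. Then $(B;\theta_1,\ldots,\theta_k)$ is symmetrically realised by lifts of reflections of $\mathbb H^2$.
\end{lemma}

\begin{proof}
Suppose first that $B=k-2$. There is a convex hyperbolic $k$-gon with interior angles $\pi\theta_i$ \cite[Theorem 7.16.2]{Be}. With a suitable orientation, the product of the reflections in the two sides at the $i^{th}$ vertex is a rotation by $2\pi\theta_i$. Let $g_i$ be its lift with translation number $\theta_i$.

The product $g_1\cdots g_k$ is an integer translation, and so does not change as the polygon shrinks to a point. In the limit the $g_i$ commute and the angles sum to $(k-2)\pi$. Hence the product is $\sh(k-2)$. Let $r_0$ be a lift of the reflection in the side between the last vertex and the first, and put $r_i=r_{i-1}g_i$.

If $B<k-2$, use induction on $k$. Replace $\theta_1,\theta_2$ by the fractional part of their sum, deleting it if it is zero, and subtract $\lfloor\theta_1+\theta_2\rfloor$ from $B$. The new tuple satisfies the hypotheses. By induction and the moves above, we obtain flips $r_0,r_2,\ldots,r_k$ which realise $(B;\theta_1+\theta_2,\theta_3,\ldots,\theta_k)$.

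The mirrors of $r_0$ and $r_2$ have a common point $z$, and $r_0r_2$ lifts a rotation about $z$, possibly the trivial one. Let $g$ be the lift of a rotation about $z$ with translation number $\theta_1$, and put $r_1=r_0g$. This lifts a reflection in a line through $z$. Moreover $r_1r_2=g^{-1}r_0r_2$ lifts a rotation about $z$ and has translation number $\theta_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symmetric}]
We may assume that $0<\gamma_i<1$ for all $i$. If $\sum\gamma_i=b$, take $r_i(s)=-s-(\gamma_1+\cdots+\gamma_i)$. This equality holds automatically when $k\le2$.

Suppose then that $k\geq 3$ and $\sum\gamma_i\neq b$. After replacing $(b;\gamma_i)$ by $(k-b;1-\gamma_i)$ if necessary, we have $\sum\gamma_i<b$. If $b\le k-2$, apply Lemma \ref{lem:polygon}.

Otherwise Theorem \ref{thm:jn} gives $b=k-1$, together with integers $d$ and $A_i$ such that
$$\sum A_i=d+k-2\qquad\text{and}\qquad d\gamma_i>d-A_i .$$
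Write $d\gamma_i=p_i+\theta_i$, where $p_i\in\Z$ and $0\le\theta_i<1$. Let $k'$ be the number of non-zero $\theta_i$, and put $B=db-\sum p_i$. We have $p_i\geq d-A_i$ for all $i$, and $p_i\ge d-A_i+1$ when $\theta_i=0$. Hence
$$\sum\theta_i<B\le d(k-1)-\big(kd-(d+k-2)\big)-(k-k')=k'-2 .$$
By Lemma \ref{lem:polygon} and the moves above, $(db;d\gamma_1,\ldots,d\gamma_k)$ is symmetrically realised by flips $\hat r_i$. The flips $r_i(s)=\hat r_i(ds)/d$ then realise $(b;\gamma_1,\ldots,\gamma_k)$.
\end{proof}

\subsection{Montesinos pieces}\label{subsec:pieces}
A \emph{Montesinos piece} is a compact orientable Seifert manifold $M$ with an involution $\tau$, as follows. The base orbifold $\mathcal B$ is a sphere with $k$ cone points and holes in total, and $\chi(\mathcal B)\le0$. The involution preserves the fibration and reverses the orientation of the fibres. It acts on $\mathcal B$ as the reflection in a circle passing through all of the cone points and holes.

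The double branched cover of a Montesinos link with $k\geq 3$ tangles is a closed Montesinos piece whenever its fundamental group is infinite \cite{Mo}. For a prime arborescent link which is not a Montesinos link, the double branched cover is a union of Montesinos pieces. They are glued along separating incompressible tori, by maps which are affine in coordinates where the fibres are linear and $\tau=-\mathrm{id}$ \cite{BS}.

The quotient $\mathcal B/\tau$ is a polygon with $k$ mirror sides. Accordingly, the group of lifts of $\mathrm{id}$ and $\tau$ to the universal cover $\widetilde M$ is
$$\Gamma_M=\big\langle\, h,\ r_1,\ldots,r_k\ \big|\ r_i^2=1,\ \ r_ihr_i=h^{-1},\ \ y_i^{\alpha_i}=h^{\beta_i}\text{ at each cone point}\,\big\rangle .$$
Here $h$ is the fibre, $r_0=r_k$ and $y_i=r_{i-1}r_i$. The subgroup $\pi_1(M)$ is generated by $h$ and the $y_i$, and $y_1\cdots y_k=1$.

If the index $i$ corresponds to a hole, then $h,y_i$ is a basis for the group of the boundary torus. A rational slope other than the fibre then has the form $y_i^{\alpha_i}h^{-\beta_i}$ with $\alpha_i\geq1$.

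\begin{prop}\label{prop:piece}
Let $M$ be a Montesinos piece, with a rational slope other than the fibre chosen on each boundary torus. Suppose that some homomorphism $\pi_1(M)\to\HZ$ sends $h$ to $\sh(1)$ and kills these slopes. Then $M$ has a smooth co-orientable foliation which is transverse to the fibres and preserved by $\tau$. Near each boundary torus it is the product of an interval with the linear foliation of the chosen slope. Its lift to $\widetilde M$ is equivalent to the foliation of $\widetilde{\mathcal B}\times\R$ by the surfaces $\widetilde{\mathcal B}\times\{s\}$.
\end{prop}

\begin{proof}
For every $i$, the image of $y_i$ is an $\alpha_i^{\,th}$ root of $\sh(\beta_i)$, and so is conjugate to $\sh(\beta_i/\alpha_i)$. Thus $(0;\beta_1/\alpha_1,\ldots,\beta_k/\alpha_k)$ is realisable. Proposition \ref{prop:symmetric} provides flips which define a smooth action $\varphi$ of $\Gamma_M$ on $\R$. This action has $\varphi(h)=\sh(1)$ and kills the chosen slopes.

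Let $\Gamma_M$ act diagonally on $\widetilde{\mathcal B}\times\R$. We construct an equivariant diffeomorphism $\widetilde{\mathcal B}\times\R\to\widetilde M$ which covers the identity of $\widetilde{\mathcal B}$. Note that the fibres of $\widetilde M$ carry affine structures preserved by $\Gamma_M$, coming from the circle action on $M$. Orient them so that $h$ is a positive translation.

The stabiliser of a point $p\in\widetilde{\mathcal B}$ is infinite cyclic or infinite dihedral, and contains $\langle h\rangle$ with finite index. It acts faithfully and properly both on the fibre over $p$ and, through $\varphi$, on $\R$. These two actions are conjugate by an increasing diffeomorphism. A neighbourhood of the fibre is equivariantly a product. So there is an equivariant fibrewise increasing diffeomorphism over the orbit of a neighbourhood of $p$.

The stabiliser of a boundary line of $\widetilde{\mathcal B}$ acts on $\R$ through $\varphi$. It also acts on the leaf space of the lifted linear foliation of the chosen slope. Both actions have kernel generated by that slope, and both factor through proper actions of the infinite dihedral quotient. A conjugacy between them gives an equivariant fibrewise increasing diffeomorphism over a collar, taking levels to linear leaves.

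Combine these local maps, using the affine structures on the fibres and an invariant partition of unity on $\widetilde{\mathcal B}$. Arrange that only the collar maps are used near the boundary. A convex combination of increasing diffeomorphisms of lines is again one, so the result is the required equivariant diffeomorphism. The images of the levels descend to the foliation we want.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Montesinos links}

\begin{proof}[Proof of Theorem \ref{thm:montesinos}]
Statements (1) and (2) are equivalent for Seifert manifolds \cite{BRW,LS,BGW}, and (3) clearly implies (2). Assume (2). Then $\pi_1(\Sigma_2(L))$ is infinite, so $\Sigma_2(L)$ is a closed Montesinos piece.

Choose a left-order with $h>1$. Since $h$ is central, the elements lying between two powers of $h$ form a subgroup. This subgroup contains each $y_i$, as $y_i^{\alpha_i}=h^{\beta_i}$. So it is the whole group. In the dynamic realisation of the order, $h$ therefore acts without fixed points, and we may conjugate it to $\sh(1)$.

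By Proposition \ref{prop:piece}, the manifold $\Sigma_2(L)$ has a co-orientable $\R$-covered foliation preserved by $\tau$. Now apply Theorem \ref{thm:criterion}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pretzel}]
The double branched cover has Seifert invariants $-1/p$, $1/q$, $1/r$. Since $p,q,r$ are odd, we have $q,r\geq p+2$. Hence
$$1-\frac1p<\frac p{p+1},\qquad \frac1q<\frac1{p+1},\qquad\frac1r<\frac1{p+1}.$$
By Theorem \ref{thm:jn}(2), with $d=p+1$ and $a=p$, the tuple $(1;1-1/p,1/q,1/r)$ is realisable. So $\pi_1(\Sigma_2)$ acts non-trivially on $\R$, and is left-orderable by \cite{BRW}. Theorem \ref{thm:montesinos} completes the proof.
\end{proof}

\subsection{Arborescent links}

\begin{proof}[Proof of Theorem \ref{thm:arborescent}]
The given foliation determines a rational slope on each decomposing torus, and this slope is not the fibre of either adjacent piece. In a piece $M$, the foliation is transverse to the fibres. So its lift to $\widetilde M$ has leaf space $\R$, on which $h$ acts freely. The chosen slopes act trivially on this leaf space, because the boundary foliations are fibrations by circles. Thus Proposition \ref{prop:piece} applies to every piece.

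The new foliations are linear, of the same slope, on the two sides of each torus. They therefore fit together to form a smooth foliation of $\Sigma_2(L)$ preserved by $\tau$. The tori separate, so this foliation is co-orientable.

The universal cover of $\Sigma_2(L)$ is a tree of copies of the spaces $\widetilde{\mathcal B}\times\R$. Each plane separating two copies meets every leaf of both copies in exactly one line. It follows that each leaf of the union meets every copy in exactly one level. Hence the leaves are planes and the leaf space is $\R$. The foliation is $\R$-covered, and Theorem \ref{thm:criterion}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:detone}]
The manifold $\Sigma_2(K)$ is an irreducible graph manifold and an integer homology sphere. By hypothesis it is neither $S^3$ nor the Poincar\'e sphere.

Take a decomposition into Montesinos pieces with as few tori as possible. The fibres of adjacent pieces are then distinct, since otherwise the pieces could be merged. No piece is a twisted $I$-bundle over the Klein bottle, because an integer homology sphere contains no Klein bottle. So this is the JSJ decomposition.

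Boileau and Boyer \cite{BB} prove that a graph manifold integer homology sphere, other than the two excluded ones, has a co-oriented foliation which is transverse to the fibres of the JSJ pieces and meets each JSJ torus in a fibration by circles. Apply Theorem \ref{thm:arborescent}.
\end{proof}

\section{Connections with the $L$-space conjecture}\label{sec:lspace}

For the links in Theorems \ref{thm:montesinos}(3) and \ref{thm:arborescent}, the $L$-space conjecture predicts that every cyclic branched cover has a co-orientable taut foliation, and so is not an $L$-space. Our argument does not give this in odd degree. The singular foliation behind the tree $T/N$ has $n_i$ prongs along the lifts of $K_i$, and is not co-orientable when $n_i$ is odd.

Two things separate Theorem \ref{thm:criterion} from Conjecture \ref{conj}.

The first is invariance. A left-order on $\pi_1(\Sigma_2(L))$ has no evident compatibility with $\tau$. Proposition \ref{prop:symmetric} supplies it for Montesinos pieces, but the proof relies on the classification in Theorem \ref{thm:jn}. We know of no substitute for this when the pieces are hyperbolic.

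The second is branching. If an invariant taut foliation is not $\R$-covered, then its cataclysms persist in the leaf space of \S\ref{sec:trees}, and their stabilisers need not preserve any order on them. The $\R$-covered hypothesis guarantees that all of the branching comes from the link, where the cyclic orders can be chosen at will.

\begin{thebibliography}{BGH3}
\footnotesize

\bibitem[ADS]{ADS} Y. Antol\'in, W. Dicks and Z. \v{S}uni\'c, \emph{Left relatively convex subgroups}, in: Topological methods in group theory, London Math. Soc. Lecture Note Ser. 451, 2018.

\bibitem[Be]{Be} A. Beardon, \emph{The geometry of discrete groups}, Grad. Texts in Math. 91, Springer, 1983.

\bibitem[BB]{BB} M. Boileau and S. Boyer, \emph{Graph manifolds $\Z$-homology $3$-spheres and taut foliations}, J. Topol. 8 (2015); arXiv:1303.5264.

\bibitem[BS]{BS} F. Bonahon and L. Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, monograph, 2010.

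\bibitem[BC]{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, $L$-spaces and graph manifolds}, Adv. Math. 310 (2017).

\bibitem[BGH1]{BGH1} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Slope detection and toroidal $3$-manifolds}, arXiv:2106.14378.

\bibitem[BGH2]{BGH2} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Recalibrating $\R$-order trees and $\mathrm{Homeo}_+(S^1)$-representations of link groups}, arXiv:2306.10357.

\bibitem[BGH3]{BGH3} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Cyclic branched covers of Seifert links and properties related to the $ADE$ link conjecture}, arXiv:2402.15914.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On $L$-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005).

\bibitem[BH]{BH} R. Burns and V. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972).

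\bibitem[CD]{CD} D. Calegari and N. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003).

\bibitem[CLW]{CLW} A. Clay, T. Lidman and L. Watson, \emph{Graph manifolds, left-orderability and amalgamation}, Algebr. Geom. Topol. 13 (2013).

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DR]{DR} N. Dunfield and J. Rasmussen, \emph{A unified Casson--Lin invariant for the real forms of $SL(2)$}, arXiv:2209.03382.

\bibitem[EHN]{EHN} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. 56 (1981).

\bibitem[Ga]{Ga} D. Gabai, \emph{Taut foliations of $3$-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier 42 (1992).

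\bibitem[GL]{GL} C. Gordon and T. Lidman, \emph{Taut foliations, left-orderability, and cyclic branched covers}, Acta Math. Vietnam. 39 (2014).

\bibitem[Hu]{Hu} Y. Hu, \emph{Left-orderability and cyclic branched coverings}, Algebr. Geom. Topol. 15 (2015).

\bibitem[JN]{JN} M. Jankins and W. Neumann, \emph{Rotation numbers of products of circle homeomorphisms}, Math. Ann. 271 (1985).

\bibitem[KT]{KT} A. Khan and A. Tran, \emph{Classical pretzel knots and left orderability}, arXiv:2011.08668.

\bibitem[LN]{LN} L. Li and Z. Nie, \emph{Non-left-orderability of cyclic branched covers of pretzel knots $P(3,-3,-2k-1)$}, arXiv:2106.15582.

\bibitem[LS]{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact $3$-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem[Mo]{Mo} J. M. Montesinos, \emph{Variedades de Seifert que son recubridores c\'iclicos ramificados de dos hojas}, Bol. Soc. Mat. Mexicana 18 (1973).

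\bibitem[Na]{Na} R. Naimi, \emph{Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. 69 (1994).

\bibitem[Pa]{Pa} C. F. B. Palmeira, \emph{Open manifolds foliated by planes}, Ann. of Math. 107 (1978).

\bibitem[RS]{RS} R. Roberts and M. Stein, \emph{Group actions on order trees}, Topology Appl. 115 (2001).

\bibitem[Tu]{Tu} H. Turner, \emph{Left-orderability, branched covers and double twist knots}, arXiv:2002.10611.

\end{thebibliography}

\end{document}
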